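\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{Spectrum of delayed neural field models on a rectangle\\ with an arbitrary number of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linearization of a delayed neural field model on a rectangle, with a connectivity kernel that is a sum of $N$ exponentials. Its spectrum has so far been characterized only for $N=1$. For every $N$ we obtain the eigenvalues with their multiplicities, the eigenvectors and the resolvent from an explicit equation on an interval. The characteristic function is a limit of elementary determinants of order $Nn$, with error $C^n/(2n)!$. We then determine when an eigenvector can be a finite sum of separated functions. On a square, every antisymmetric eigenvector that is even in both variables or odd in both is such a sum, and a finite system of equations gives all the corresponding eigenvalues. If $N\ge2$ and one side of the rectangle is fixed, then for all but countably many lengths of the other side no eigenvalue outside the essential spectrum has such an eigenvector. Finally, we count the eigenvalues near the essential spectrum. The count shows that the known family on the square with $N=2$ generically makes up one quarter of them.

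\medskip
\noindent\textit{AMS subject classifications.} 34K06, 34K08, 45C05, 47B10, 92C20
\end{abstract}

\section{Introduction}
A neural field describes the mean membrane potential of a large population of neurons as a function of time and position. Such models go back to Wilson and Cowan \cite{WC} and Amari \cite{Amari}, and Nunez \cite{Nunez} took the finite speed of the signals into account. With transmission delays the model is an abstract delay differential equation (DDE). The stability of a steady state, and the normal forms at its bifurcations, are then computed from the spectrum and the resolvent of the linearization \cite{vg}.

On an interval, and for a kernel that is a sum of $N$ exponentials, the spectral problem reduces to a finite matrix \cite{vg,koen}, also in the presence of diffusion \cite{diffusion}. The sphere is treated in \cite{visser}. The rectangle was taken up by Spek, Polner, Dijkstra and van Gils \cite{SPDG}. For $N=1$ they separated the variables and found the whole spectrum and the resolvent \cite[Theorem 4.11, Proposition 4.12]{SPDG}. A kernel with both excitation and inhibition requires $N\ge2$, and there they looked for eigenvectors that are finite sums of exponentials. For $N=2$ they found a family of these on the square, and argued by counting equations that other rectangles generically have none. They left open whether this family exhausts the spectrum. We know of no later progress on the case $N\geq2$.

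In this paper we characterize the spectrum and the resolvent for every $N$ and every rectangle, including algebraic multiplicities and the resonant values excluded in \cite{SPDG}. The first step adapts the known reduction of operators with semi-separable kernels \cite{GK,CGPST}. A Taylor expansion in the remaining variable then gives finite determinants that converge factorially fast.

Ideally one would have, as for $N=1$, finitely many equations whose solutions give all eigenvectors as finite sums of separated functions. We determine how far this is possible. It is observed in \cite[proof of Proposition 3.5]{SPDG} that the symbol of the characteristic operator is a divided difference. We lift this observation to an operator identity. The identity solves the problem completely in two symmetry classes on the square, and it yields a necessary and sufficient condition for a separated eigenvector on any rectangle. For $N\geq2$ this condition fails on all but exceptional rectangles. Together with an asymptotic count of the eigenvalues, these results answer the question of \cite{SPDG} in the negative.

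Section~\ref{s:setting} fixes the setting, and Section~\ref{s:spectrum} gives the general characterization. Section~\ref{s:closed} deals with eigenvectors in closed form, and Section~\ref{s:count} counts the eigenvalues. Section~\ref{s:example} spells out the case of two exponentials.

We consider the following model. The potential $V(t,r)$ at time $t$ and position $r\in\Omega\subset\R^2$ satisfies
\begin{equation}\label{NF}
\frac{\partial V}{\partial t}(t,r)=-\alpha V(t,r)+\int_\Omega J(r,r')\,S\bigl(V(t-\tau(r,r'),r')\bigr)\,dr'.
\end{equation}
Here $\alpha>0$ is the decay rate, $J$ the connectivity, $\tau$ the delay and $S$ the firing rate function.

\section{Functional analytic setting}\label{s:setting}
As in \cite{SPDG}, we take $\bar\Omega=[-a,a]\times[-b,b]$, $r=(x,y)$ and
\[
J(r,r')=\sum_{i=1}^N\hat c_i\,e^{-\xi_i\|r-r'\|_1},\qquad \tau(r,r')=\tau_0+\|r-r'\|_1,\quad \tau_0>0.
\]
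The $\xi_i\in\C$ are distinct and $\hat c_i\ne0$. The kernel is real, so complex conjugation permutes the pairs $(\hat c_i,\xi_i)$. The function $S$ is smooth with bounded derivatives, $S(0)=0$ and $S'(0)\ne0$.

Let $Y=C(\bar\Omega;\C)$ and $X=C([-\tau_{max},0];Y)$, where $\tau_{max}=\max\tau$. The linearization of \eqref{NF} at $0$ has the generator $A\varphi=\varphi'$ on $X$. Its domain consists of the $C^1$ functions with $\varphi'(0)=-\alpha\varphi(0)+L\varphi$, where
\[
(L\varphi)(r)=S'(0)\int_\Omega J(r,r')\varphi(-\tau(r,r'),r')\,dr'.
\]
For $z\in\C$ we abbreviate $\lambda=z+\alpha$, $k_i=z+\xi_i$ and $c_i=\hat c_iS'(0)e^{-\tau_0z}$. The characteristic operator is
\[
\Delta(z)=\lambda-K(z),\qquad K(z)=\sum_{i=1}^Nc_i\,T^a_{k_i}\otimes T^b_{k_i},\qquad (T_k^af)(x)=\int_{-a}^ae^{-k|x-x'|}f(x')\,dx'.
\]
We often use the identity
\begin{equation}\label{Tode}
(T_k^af)''=k^2T_k^af-2kf.
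\end{equation}
A point $z$ lies in the resolvent set of $A$ if and only if $\Delta(z)$ is invertible \cite[Proposition VI.6.7]{EN}. In that case
\begin{equation}\label{resA}
\bigl((z-A)^{-1}\psi\bigr)(t)=e^{zt}\Delta(z)^{-1}\bigl(\psi(0)+L\psi_z\bigr)+\psi_z(t),\qquad \psi_z(t)=\int_t^0e^{z(t-t')}\psi(t')\,dt'.
\end{equation}
Since $K(z)$ is compact, $-\alpha\in\sigma(A)$, and every other point of $\sigma(A)$ is an eigenvalue. Its eigenvectors are $e^{zt}q$ with $0\ne q\in\ker\Delta(z)$, and we call $q$ itself an eigenvector. By \eqref{Tode} and induction, $q\in C^\infty(\bar\Omega)$. \emph{From now on, only eigenvalues $z\neq-\alpha$ are considered.}

A function $f$ has parity $\epsilon\in\{0,1\}$ if $f(-x)=(-1)^\epsilon f(x)$. Let $Y_{\epsilon\delta}$ consist of the functions in $Y$ with parity $\epsilon$ in $x$ and $\delta$ in $y$. If $a=b$, then $Y_{\epsilon\epsilon}$ splits further into the spaces $Y^\pm_{\epsilon\epsilon}$ on which $q(y,x)=\pm q(x,y)$. We call all these spaces \emph{classes}. They are invariant under $K(z)$, and $A$ decomposes accordingly.

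By \eqref{Tode}, $k\mapsto T_k^a$ is an entire function with values in the bounded operators from $L^2$ to $H^2$. The embedding $\iota_a:H^2\to L^2$ has singular values $O(m^{-2})$. Hence
\begin{equation}\label{factor}
K(z)=(\iota_a\otimes\iota_b)\tilde K(z),
\end{equation}
where $\tilde K$ is entire and the singular values of $\iota_a\otimes\iota_b$ are $p$-summable for every $p>1/2$. For a class $\mathcal Y$ we can therefore define the holomorphic function
\[
E_{\mathcal Y}(z)=\det\bigl(I-K(z)/\lambda\bigr),\qquad z\ne-\alpha,
\]
with the determinant taken on the closure of $\mathcal Y$ in $L^2(\Omega)$. We write $E_{\epsilon\delta}$ when $\mathcal Y=Y_{\epsilon\delta}$. The next lemma is of a standard type.

\begin{lem}\label{l:mult}
The zeros of $E_{\mathcal Y}$ are isolated. They are the eigenvalues of $A$ in the class $\mathcal Y$, and the order of a zero is the algebraic multiplicity in that class.
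\end{lem}
\begin{proof}
For large real $z$ the operator $\Delta(z)$ is invertible, so $E_{\mathcal Y}\not\equiv0$. By the theorem of Gohberg and Sigal \cite{GS}, the order of $E_{\mathcal Y}$ at $z_0$ equals, for all large $m$, the dimension of the space of vector polynomials $q(z)$ of degree less than $m$ with
\begin{equation}\label{chain}
\Delta(z)q(z)=O((z-z_0)^m).
\end{equation}
The coefficients of such a $q$ are continuous functions, because $K(z)$ maps $L^2$ into $Y$. The solutions of $(d/dt-z_0)^m\varphi=0$ are the functions $\varphi(t)=\operatorname{Res}_{z_0}e^{zt}(z-z_0)^{-m}q(z)$ with $\deg q<m$. The function $(d/dt-z_0)^j\varphi$ lies in the domain of $A$ if and only if $\operatorname{Res}_{z_0}(z-z_0)^{j-m}\Delta(z)q(z)=0$. Thus \eqref{chain} says precisely that $\varphi\in\ker(A-z_0)^m$.
\end{proof}

\section{Spectral properties of the linearized equation}\label{s:spectrum}
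In this section $N$, $a$ and $b$ are arbitrary, and we fix a class $Y_{\epsilon\delta}$.

\subsection{From the rectangle to an interval}
Let $\phi_\epsilon(s,x)=\sum_{j\ge0}s^jx^{2j+\epsilon}/(2j+\epsilon)!$, so that $\phi_0(\rho^2,x)=\cosh\rho x$ and $\phi_1(\rho^2,x)=\rho^{-1}\sinh\rho x$. The series also makes sense when $s$ is a bounded operator. For $f$ of parity $\epsilon$, solving \eqref{Tode} from $x=0$ gives
\begin{equation}\label{split}
T_k^af=V_kf+\ell_k(f)\,\phi_\epsilon(k^2,\cdot),
\end{equation}
where
\[
(V_kf)(x)=-2\int_0^x\sinh(k(x-x'))f(x')\,dx',\qquad \ell_k(f)=2k^\epsilon\int_0^ae^{-kx}f(x)\,dx.
\]

Let $B_1,\dots,B_N$ be bounded operators on a Banach space $Z$. Consider $\mathcal K=\sum_iT^a_{k_i}\otimes B_i$ on the continuous functions $[-a,a]\to Z$ of parity $\epsilon$. We introduce the row $B=(B_1,\dots,B_N)$, the column $\mathbf k=(k_1,\dots,k_N)^T$, the matrix $\Lambda=\operatorname{diag}(k_i)$ and the column of functionals $\ell=(\ell_{k_1},\dots,\ell_{k_N})^T$. On $Z^N$ we put $M=\Lambda^2-2\mathbf kB$, and we define
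\begin{gather*}
(\Phi w)(x)=B\phi_\epsilon(M,x)w,\qquad
(\Psi g)(x)=g(x)-2B\int_0^x\phi_1(M,x-x')\,\mathbf k\,g(x')\,dx',\\
\mathcal S=I-\ell\Phi:Z^N\to Z^N.
\end{gather*}
Since $2\mathbf kB=\Lambda^2-M$ and $\partial_x^2\phi_\epsilon=M\phi_\epsilon$, the integral in $\ell\Phi$ can be evaluated. The result is
\begin{equation}\label{Sformula}
\mathcal S=\Lambda^{\epsilon-1}e^{-a\Lambda}\bigl(\Lambda\,\phi_\epsilon(M,a)+\partial_x\phi_\epsilon(M,a)\bigr),
\end{equation}
with a removable singularity when $\epsilon=0$ and some $k_i$ vanishes. The following lemma is the reduction of \cite{GK,CGPST} in the form that we need.

\begin{lem}\label{l:reduction}
The map $\Phi$ is a bijection from $\ker\mathcal S$ to $\ker(I-\mathcal K)$. If $\mathcal S$ is invertible, then $(I-\mathcal K)^{-1}=(I+\Phi\mathcal S^{-1}\ell)\Psi$. If $Z$ is a Hilbert space and the $B_i$ are of trace class, then $\det(I-\mathcal K)=\det\mathcal S$, with the first determinant taken in $L^2$.
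\end{lem}
\begin{proof}
By \eqref{split}, $\mathcal K=\mathcal V+\Gamma\ell$, where $\mathcal V=\sum_iV_{k_i}\otimes B_i$ and $(\Gamma w)(x)=B\phi_\epsilon(\Lambda^2,x)w$. The Volterra operator $\mathcal V$ is quasinilpotent. Let $q=(I-\mathcal V)^{-1}(g+\Gamma w)$, and put $v_i=V_{k_i}q+\phi_\epsilon(k_i^2,\cdot)w_i$. Then $q=g+Bv$ and
\[
v''=\Lambda^2v-2\mathbf kq=Mv-2\mathbf kg,\qquad v^{(\epsilon)}(0)=w,\quad v^{(1-\epsilon)}(0)=0.
\]
Variation of constants gives $q=\Psi g+\Phi w$. Hence $\Psi=(I-\mathcal V)^{-1}$, $\Phi=\Psi\Gamma$ and
\[
I-\mathcal K=(I-\mathcal V)(I-\Phi\ell).
\]
The first two claims follow on comparing $I-\Phi\ell$ with $I-\ell\Phi$. In the last case $\mathcal V$ and $\Gamma$ are of trace class. Then $\det(I-\mathcal V)=1$ by Lidskii's theorem, and $\det(I-\Phi\ell)=\det(I-\ell\Phi)$.
\end{proof}

\subsection{Characterization of the spectrum and the resolvent}
We use the lemma in two ways. First, let $Z$ be the space of continuous functions on $[-b,b]$ of parity $\delta$, and let $B_i=c_iT^b_{k_i}/\lambda$. Then $I-\mathcal K=\Delta(z)/\lambda$, and we denote the operator \eqref{Sformula} by $\mathcal S(z)$.

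Second, let $e_l(y)=y^{2l+\delta}/(2l+\delta)!$, and let $T_k^{[n]}$ be the $n\times n$ matrix whose entry $(j,l)$, $0\le j,l<n$, is the Taylor coefficient of $e_j$ in $T_k^be_l$. By \eqref{split},
\begin{equation}\label{entries}
\begin{split}
(T_k^{[n]})_{jl}&=2k^{2j+\delta}\int_0^be^{-ky}e_l(y)\,dy-2k^{2(j-l)-1}\mathbf 1_{j>l}\\
&=2k^{2(j-l)-1}\Bigl(\mathbf 1_{j\le l}-e^{-kb}\sum_{m=0}^{2l+\delta}\frac{(kb)^m}{m!}\Bigr).
\end{split}
\end{equation}
With $Z=\C^n$ and $B_i=c_iT^{[n]}_{k_i}/\lambda$, formula \eqref{Sformula} defines an $Nn\times Nn$ matrix $\mathcal S_n(z)$.

\begin{thm}\label{t:main}
Let $N\ge1$, $a,b>0$ and $z\ne-\alpha$.
\begin{itemize}
\item[(a)] The point $z$ is an eigenvalue of $A$ in the class $Y_{\epsilon\delta}$ if and only if $\ker\mathcal S(z)\ne0$. The eigenvectors are $q(x,\cdot)=B\phi_\epsilon(M,x)w$ with $0\ne w\in\ker\mathcal S(z)$.
\item[(b)] Otherwise $\Delta(z)^{-1}=\lambda^{-1}(I+\Phi\mathcal S(z)^{-1}\ell)\Psi$ on $Y_{\epsilon\delta}$, and \eqref{resA} gives the resolvent of $A$.
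\item[(c)] For every compact subset of $\C\setminus\{-\alpha\}$ there is a constant $C$ such that, on this set,
\[
\bigl|E_{\epsilon\delta}(z)-\det\mathcal S_n(z)\bigr|\le\frac{C^n}{(2n)!},\qquad n\ge1.
\]
Hence the eigenvalues in $Y_{\epsilon\delta}$, with their algebraic multiplicities, are exactly the limits in $\C\setminus\{-\alpha\}$ of the zeros of $\det\mathcal S_n$.
\end{itemize}
\end{thm}
\begin{proof}
Parts (a) and (b) follow from Lemma~\ref{l:reduction}, since $I-\mathcal S(z)$ is compact.

For (c), let $\mathcal K_n=\lambda^{-1}\sum_ic_iT^a_{k_i}\otimes T^{[n]}_{k_i}$ and $D_n(u)=\det(I-u\mathcal K_n)$. By the lemma, $D_n(1)=\det\mathcal S_n(z)$. Below, $C$ denotes constants that are uniform for $z$ and $u$ in compact sets. Choose $\varrho\ge2$ with $\varrho\ge2|k_i|^2$ for all $i$, and give $\C^n$ the norm $(\sum_j\varrho^{-2j}|f_j|^2)^{1/2}$. In the corresponding orthonormal basis, the entry $(j,l)$ of $T^{[n]}_{k_i}$ is multiplied by $\varrho^{l-j}$. By the first line of \eqref{entries}, its modulus is then at most
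\[
C\,2^{-j}\frac{(\varrho b^2)^l}{(2l)!}+C\,2^{l-j}\mathbf 1_{j>l}.
\]
The sum of the moduli of the entries bounds the trace norm, so $\|\mathcal K_n\|_1\le Cn$.

Now replace the last column of each $T_{k_i}^{[n+1]}$ by zero. This changes $\mathcal K_{n+1}$ by at most $C(\varrho b^2)^n/(2n)!$ in trace norm. The new operator is block triangular with diagonal blocks $\mathcal K_n$ and $0$, so its determinant is $D_n$. The inequality \cite[Theorem 3.4]{Simon}
\[
|\det(I-F)-\det(I-F')|\le\|F-F'\|_1\exp(1+\|F\|_1+\|F'\|_1)
\]
gives $|D_{n+1}(u)-D_n(u)|\le C^n/(2n)!$. Therefore $D_n$ converges at the stated rate, locally uniformly in $u$.

It remains to identify the limit with $\det(I-u\mathcal K)$. The Taylor coefficients of this determinant are universal polynomials in the traces $\tr\mathcal K^m$. It is thus enough to show that
\[
\tr\bigl(T^{[n]}_{k_{i_1}}\cdots T^{[n]}_{k_{i_m}}\bigr)\longrightarrow\tr\bigl(T^b_{k_{i_1}}\cdots T^b_{k_{i_m}}\bigr),
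\]
with the second trace taken on functions of parity $\delta$. Expand both products by \eqref{split}, used on $[-b,b]$. The term that contains only Volterra factors has trace zero on both sides. On the right, the trace of any other term is a product of numbers $\ell_k(f)$, where $f=V_{k'}\cdots V_{k''}\phi_\delta(k'''^2,\cdot)$ is an entire function. The $V_k$ are lower triangular with respect to the $e_l$. So on the left we get the same product, with $f$ replaced by the first $n$ terms of its expansion in the $e_l$. These partial sums converge uniformly on $[-b,b]$, which proves the estimate. The last claim follows from Hurwitz's theorem and Lemma~\ref{l:mult}.
\end{proof}

For $N=1$ and $k=k_1\ne0$, the operator $\mathcal S(z)$ is an entire function of $T_k^b$. The eigenvalues of $T_k^b$ are $2k/(k^2-\nu^2)$, where $\phi_\delta(\nu^2,\cdot)$ satisfies the Robin condition $kf+f'=0$ at $b$. By the spectral mapping theorem, $\mathcal S(z)$ is singular exactly when, for one such $\nu$, the function $\phi_\epsilon(\rho^2,\cdot)$ with $\lambda(k^2-\rho^2)(k^2-\nu^2)=4c_1k^2$ satisfies the same condition at $a$. This is \cite[Theorem 4.11]{SPDG}, now without any assumption about a basis of eigenfunctions.

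\section{Eigenvectors in closed form}\label{s:closed}
We say that $q$ has \emph{finite rank} if it is a finite sum of products $u(x)v(y)$. All eigenvectors found in \cite{SPDG} have finite rank.

\subsection{A separated equation}
Fix $z$. On the smooth functions on $[-a,a]$, and likewise on $[-b,b]$, define
\[
H=\lambda\,\partial^2-2\sum_{i=1}^Nc_ik_iT_{k_i}.
\]
No boundary conditions are imposed. We write $H_x$ and $H_y$ for $H$ acting in $x$ and in $y$. These two operators commute and preserve parity. By \eqref{Tode}, we have $(\partial_x^2-\partial_y^2)(T_k^a\otimes T_k^b)=2k(T_k^a\otimes I-I\otimes T_k^b)$. Therefore
\begin{equation}\label{key}
(\partial_x^2-\partial_y^2)\,\Delta(z)=H_x-H_y.
\end{equation}
The symbols of $H$ and $\Delta(z)$, as functions of $s=\partial_x^2$ and $t=\partial_y^2$, are
\[
R(s)=\lambda s-\sum_{i=1}^N\frac{4c_ik_i^2}{k_i^2-s},\qquad
Q(s,t)=\lambda-\sum_{i=1}^N\frac{4c_ik_i^2}{(k_i^2-s)(k_i^2-t)}=\frac{R(s)-R(t)}{s-t}.
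\]
The last equality is the identity from \cite{SPDG} mentioned in the introduction. For $\mu\in\C$ put
\[
\Pi_\infty(s)=\prod_{i=1}^N(s-k_i^2),\qquad \Pi_\mu(s)=\lambda^{-1}\Pi_\infty(s)(R(s)-\mu).
\]
Then $\Pi_\mu$ is a monic polynomial of degree $N+1$, and
\begin{equation}\label{HtoODE}
\Pi_\infty(\partial^2)(H-\mu)=\lambda\Pi_\mu(\partial^2).
\end{equation}
Hence the kernel of every non-zero polynomial in $H$ is finite dimensional and consists of exponential polynomials.

\begin{defin}
Let $U_\mu^{a,\epsilon}$ be the space of solutions of $Hh=\mu h$ on $[-a,a]$ that have parity $\epsilon$. We call $\mu$ \emph{degenerate} for $(a,\epsilon)$ if $\dim U_\mu^{a,\epsilon}\ge2$.
\end{defin}

\begin{thm}\label{t:square}
Let $a=b$, $N\ge1$ and $z\ne-\alpha$. Every eigenvector in $Y^-_{\epsilon\epsilon}$ is an exponential polynomial, and so has finite rank. The point $z$ is an eigenvalue in this class if and only if some $\mu$ is degenerate for $(a,\epsilon)$. In that case $h_1(x)h_2(y)-h_2(x)h_1(y)$ is an eigenvector for any independent $h_1,h_2\in U_\mu^{a,\epsilon}$.
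\end{thm}
\begin{proof}
A function $F\in Y^-_{\epsilon\epsilon}$ vanishes on both diagonals of the square. If it is a smooth solution of the wave equation, then $F=F_1(x+y)+F_2(x-y)$, and it follows that $F=0$. We apply this to $F=\Delta(z)q$. By \eqref{key}, for smooth $q\in Y^-_{\epsilon\epsilon}$,
\[
\Delta(z)q=0\quad\Longleftrightarrow\quad H_xq=H_yq.
\]
This proves the last statement.

Let $\mathcal N$ be the kernel of $\Delta(z)$ in $Y^-_{\epsilon\epsilon}$, and let $q\in\mathcal N$. The function $H_xq=\frac12(H_x+H_y)q$ is again antisymmetric, and $H_x-H_y$ annihilates it. So $H_x$ maps the finite dimensional space $\mathcal N$ into itself. Hence a non-zero polynomial in $H$ annihilates $q$ in each variable, and $q$ is an exponential polynomial. If $\mathcal N\ne0$, then $H_x$ has an eigenvector in $\mathcal N$, with eigenvalue $\mu$ say. This is a non-zero antisymmetric element of $U_\mu^{a,\epsilon}\otimes U_\mu^{a,\epsilon}$, so $\mu$ is degenerate.
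\end{proof}

\subsection{The equation on an interval}
We now make degeneracy explicit. As in \cite{SPDG}, we exclude the finite set
\[
\mathcal L=\{-(\xi_i+\xi_j)/2:1\le i\le j\le N\}.
\]
For $z\notin\mathcal L$ the $2N$ numbers $\pm k_i$ are distinct, and
\begin{equation}\label{residue}
\lambda\Pi_\mu(k_i^2)=4c_ik_i^2\,\Pi_\infty'(k_i^2)\ne0.
\end{equation}
Put $p(\rho)=\prod_i(\rho-k_i)$. For a polynomial $f$, define an entire function of $s=\rho^2$ by
\[
\chi_{a,\epsilon}[f](\rho^2)=\rho^{-\epsilon}\bigl(f(\rho)e^{-\rho a}+(-1)^\epsilon f(-\rho)e^{\rho a}\bigr).
\]
It is not identically zero unless $f=0$. The notation $m\mid\chi$ means that $\chi/m$ is entire.

Let $m$ be a monic polynomial. The solutions of $m(\partial^2)h=0$ are the functions
\[
h(x)=[f/m]_a(x):=\frac1{2\pi i}\oint\frac{f(\rho)}{m(\rho^2)}\,e^{\rho(x-a)}\,d\rho,\qquad \deg f<2\deg m,
\]
where the contour is a large circle. The rational function $F_h(\rho)=f(\rho)/m(\rho^2)$ has the expansion $\sum_jh^{(j)}(a)\rho^{-j-1}$ at infinity. Thus $h$ vanishes at $a$ to the order $\omega(h)=2\deg m-1-\deg f$. Moreover,
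\[
h(x)-(-1)^\epsilon h(-x)=\frac1{2\pi i}\oint\frac{\rho^\epsilon\chi_{a,\epsilon}[f](\rho^2)}{m(\rho^2)}\,e^{\rho x}\,d\rho,
\]
so $h$ has parity $\epsilon$ if and only if $m\mid\chi_{a,\epsilon}[f]$. We call $h$ \emph{regular} if $m$ can be chosen coprime to $\Pi_\infty$. The operators $k_i^2-\partial^2$ are bijective on the space of regular functions.

\begin{lem}\label{l:interval}
Let $z\notin\mathcal L\cup\{-\alpha\}$, and write $U=U_\mu^{a,\epsilon}$.
\begin{itemize}
\item[(a)] A finite dimensional $H$-invariant space of smooth functions of parity $\epsilon$ consists of regular functions. On it, $T_{k_i}=2k_i(k_i^2-\partial^2)^{-1}$ and $H=R(\partial^2)$.
\item[(b)] $U$ consists of the functions $h=[pf/\Pi_\mu]_a$ with $\deg f\le N+1$ and $\Pi_\mu\mid\chi_{a,\epsilon}[pf]$. For these, $\omega(h)=N+1-\deg f$. If $h\in U$ and $h(a)=0$, then $h'\in U_\mu^{a,1-\epsilon}$.
\item[(c)] Let $0\ne h\in U$, and let $m$ be its minimal polynomial, the monic polynomial of least degree with $m(\partial^2)h=0$. Then $m\mid\Pi_\mu$ and $2\deg m\ge N+1+\omega(h)$. In case of equality, $m\mid\chi_{a,\epsilon}[p]$.
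\item[(d)] The vectors $(h(a),h'(a))$, $h\in U$, span at most a line. If $n=\dim U\ge1$, then $U$ has a basis $h,h'',\dots,h^{(2n-2)}$ with $\omega(h)\ge2n-2$.
\end{itemize}
\end{lem}
\begin{proof}
Let $h$ be regular of parity $\epsilon$, let $k=k_i$ and put $g=(k^2-\partial^2)^{-1}h$. Then $(kg+g')(a)=F_h(k)$, and integration by parts gives
\begin{equation}\label{Tregular}
T_kh=2kg-F_h(k)\,e^{-ka}\bigl(e^{kx}+(-1)^\epsilon e^{-kx}\bigr).
\end{equation}
The functions $e^{\pm k_ix}$ are linearly independent modulo regular functions. So $Hh$ is regular if and only if $F_h(k_i)=0$ for all $i$, and then $Hh=R(\partial^2)h$.

(a) By \eqref{HtoODE} and \eqref{residue}, $h$ is regular whenever $(H-\mu)h$ is. By induction, all generalized eigenvectors of $H$ are regular. They span the space, so \eqref{Tregular} applies with $F_h(k_i)=0$.

(b) By the above, $h\in U$ if and only if $h$ has parity $\epsilon$, $\Pi_\mu(\partial^2)h=0$ and $F_h(k_i)=0$ for all $i$. The last condition says that $p$ divides the numerator of $F_h$. If $h(a)=0$, then $F_{h'}=\rho F_h$.

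(c) We have $m\mid\Pi_\mu$ because $\Pi_\mu(\partial^2)h=0$. As in (b), $h=[pf/m]_a$ for a polynomial $f\neq0$. Thus $2\deg m=N+1+\omega(h)+\deg f$, and equality in (c) means that $f$ is constant.

(d) The kernels of the $T_{k_i}$ are symmetric. For $h_1,h_2\in U$ this gives
\[
0=\int_{-a}^a(h_1Hh_2-h_2Hh_1)\,dx=2\lambda\,(h_1h_2'-h_1'h_2)(a),
\]
which is the first claim. Let $U_j=\{h\in U:\omega(h)\ge2j\}$. If $h\in U_j$, then $h^{(2j)}\in U$ by (b). So $U_{j+1}$ has codimension at most one in $U_j$, and there is a non-zero $h\in U_{n-1}$. The $n$ functions $h,h'',\dots,h^{(2n-2)}$ lie in $U$ and vanish at $a$ to different orders. Hence they form a basis.
\end{proof}

By (b) and (d), $\mu$ is degenerate for $(a,\epsilon)$ if and only if
\begin{equation}\label{bethe}
\Pi_\mu\mid\chi_{a,\epsilon}[pf]\quad\text{for some polynomial $f\ne0$ with $\deg f\le N-1$.}
\end{equation}
These are $N+1$ equations for $N+1$ unknowns, namely $z$, $\mu$ and the coefficients of $f$ up to a common factor. By Theorem~\ref{t:square}, their solutions give \emph{all} eigenvalues outside $\mathcal L$ in the class $Y^-_{\epsilon\epsilon}$.

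\subsection{Eigenvectors of finite rank}
We return to general $a$ and $b$.

\begin{lem}\label{l:division}
Let $z\notin\mathcal L\cup\{-\alpha\}$. Let $h_a\in U_\mu^{a,\epsilon}$ and $h_b\in U_\mu^{b,\delta}$ be non-zero, with minimal polynomials $m_a$ and $m_b$. Let $g$ be a polynomial such that $q=g(\partial_x^2,\partial_y^2)\,h_a\otimes h_b$ lies in $U_\mu^{a,\epsilon}\otimes U_\mu^{b,\delta}$, and put $\gamma(s)=g(s,s)$. Then $\Delta(z)q=0$ if and only if $m_am_b\mid\Pi_\mu\gamma$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:interval}(a), $\Delta(z)q=Q(\partial_x^2,\partial_y^2)q$. This vanishes if and only if $Qg=0$ in the ring $\mathcal A=\C[s,t]/(m_a(s),m_b(t))$, in which $\Pi_\infty(s)$ and $\Pi_\infty(t)$ are units. Write $\Pi_\mu=m_b\tilde m$ and $\beta=(m_b(s)-m_b(t))/(s-t)$. Then
\[
\frac{\Pi_\infty(s)\Pi_\infty(t)}{\lambda}\,Q=\frac{\Pi_\mu(s)\Pi_\infty(t)-\Pi_\mu(t)\Pi_\infty(s)}{s-t}\equiv\Pi_\infty(t)\,\tilde m(s)\,\beta\pmod{m_b(t)}.
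\]
In $\mathcal A$ we have $(s-t)\tilde m(s)\beta=\Pi_\mu(s)=0$, so we may replace $g$ by $\gamma(s)$. The condition becomes $\gamma(s)\tilde m(s)\beta=0$. The ring $\mathcal A$ is free over $\C[s]/(m_a)$, with basis $t^j$ for $j<\deg m_b$, and $\beta$ is monic in $t$ of degree $\deg m_b-1$. Hence the condition is $m_a\mid\gamma\tilde m$.
\end{proof}

\begin{thm}\label{t:rank}
Let $z\notin\mathcal L\cup\{-\alpha\}$. The class $Y_{\epsilon\delta}$ contains an eigenvector of finite rank for $z$ if and only if one of the following holds for some $\mu\in\C$.
\begin{itemize}
\item[(I)] The number $\mu$ is degenerate for both $(a,\epsilon)$ and $(b,\delta)$. An eigenvector is then $h_a''\otimes h_b-h_a\otimes h_b''$, where $h_a=[pf_a/\Pi_\mu]_a$ and $h_b=[pf_b/\Pi_\mu]_b$, with $f_a$ and $f_b$ as in \eqref{bethe}.
\item[(II)] $N$ is odd, and $\Pi_\mu$ is a product of monic polynomials $\pi_a$ and $\pi_b$ of degree $(N+1)/2$ with $\pi_a\mid\chi_{a,\epsilon}[p]$ and $\pi_b\mid\chi_{b,\delta}[p]$. An eigenvector is then $[p/\pi_a]_a\otimes[p/\pi_b]_b$.
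\end{itemize}
\end{thm}
\begin{proof}
The functions in (I) and (II) are eigenvectors by Lemmas~\ref{l:interval}(b) and~\ref{l:division}, applied with $g=s-t$ and $g=1$ respectively.

Conversely, let $\mathcal F\ne0$ be the space of functions of finite rank in $Y_{\epsilon\delta}\cap\ker\Delta(z)$. For $q\in\mathcal F$, let $W_a$ and $W_b$ be the finite dimensional spans of the sections $q(\cdot,y)$ and $q(x,\cdot)$. By \eqref{key}, $H_xq=H_yq$, so $W_a$ and $W_b$ are $H$-invariant. By Lemma~\ref{l:interval}(a), $\Delta(z)$ and $H_x$ act on $W_a\otimes W_b$ as the commuting operators $Q(\partial_x^2,\partial_y^2)$ and $R(\partial_x^2)$. Hence $H_xq\in\mathcal F$. Since $\mathcal F$ is finite dimensional, it contains a $q\ne0$ with $H_xq=H_yq=\mu q$ for some $\mu$. Thus $q\in U_\mu^{a,\epsilon}\otimes U_\mu^{b,\delta}$.

Let $n_a$ and $n_b$ be the dimensions of these two spaces, and choose $h_a$ and $h_b$ as in Lemma~\ref{l:interval}(d). Then $q=g(\partial_x^2,\partial_y^2)\,h_a\otimes h_b$ for a unique polynomial $g\ne0$ of degree less than $n_a$ in $s$ and less than $n_b$ in $t$. If $\gamma=0$, then $s-t$ divides $g$. So $n_a,n_b\ge2$, which is (I).

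If $\gamma\ne0$, then Lemma~\ref{l:division} gives
\[
\deg m_a+\deg m_b\le N+1+\deg\gamma\le N+n_a+n_b-1.
\]
On the other hand, Lemma~\ref{l:interval}(c) gives
\[
2\deg m_a\ge N+1+\omega(h_a)\ge N+2n_a-1,
\]
and the same holds for $b$. All these inequalities must therefore be equalities. It follows that $N$ is odd, that $m_a\mid\chi_{a,\epsilon}[p]$ and $m_b\mid\chi_{b,\delta}[p]$, and that $m_am_b$ is a constant multiple of $\Pi_\mu\gamma$. In particular $\Pi_\mu/m_b$ divides $m_a$, and $\deg(\Pi_\mu/m_b)\le(N+1)/2\le\deg m_a$. Choose a monic $\pi_a$ of degree $(N+1)/2$ that is a multiple of $\Pi_\mu/m_b$ and a divisor of $m_a$. Then $\pi_b=\Pi_\mu/\pi_a$ divides $m_b$, and (II) holds.
\end{proof}

For $N=1$, case (II) gives the product eigenvectors of \cite{SPDG}. For $N\ge2$, both cases are exceptional outside the classes of Theorem~\ref{t:square}, as we show next. The vectors $\hat c=(\hat c_1,\dots,\hat c_N)$ that make $J$ real form a copy of $\R^N$, up to a complex linear change of coordinates. ``Almost every'' refers to Lebesgue measure on this space.

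\begin{thm}\label{t:none}
Let $N\ge2$.
\begin{itemize}
\item[(a)] Fix all parameters except $b$. For all but countably many $b>0$, no eigenvector has finite rank.
\item[(b)] If $a=b$, $N=2$ and $z\notin\mathcal L$, then no eigenvector in $Y^+_{00}$ or $Y^+_{11}$ has finite rank.
\item[(c)] Let $a=b$, and fix all parameters except $\hat c$. For almost every $\hat c$, an eigenvector has finite rank if and only if it lies in $Y^-_{00}\oplus Y^-_{11}$.
\end{itemize}
\end{thm}
\begin{proof}
The components of a function of finite rank in the various classes have finite rank as well. So we may work in one class at a time.

(a) We first show that the eigenvalues with an eigenvector of finite rank lie in a countable set that does not depend on $b$. The set $\mathcal L$ is finite. In case (I), $z$ is an eigenvalue for the square $[-a,a]^2$ by Theorem~\ref{t:square}, and such eigenvalues are countable by Lemma~\ref{l:mult}. In case (II) we have $\deg\pi_a\ge2$, and two zeros $s,t$ of $\pi_a$, counted with multiplicity, satisfy $Q(s,t)=0$. Hence $z$ belongs to
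\[
\mathcal Z=\{z\notin\mathcal L\cup\{-\alpha\}:Q(s,t)=0\text{ for some zeros $s,t$ of }\chi_{a,\epsilon}[p]\}.
\]

We claim that $\mathcal Z$ is discrete. Since $p(k_i)=0\ne p(-k_i)$, the function $\chi_{a,\epsilon}[p]$ does not vanish at $k_i^2$. Locally uniformly in $z$, its zeros therefore stay away from the $k_i^2$. For such zeros, $Q(s,t)$ is close to $\lambda\neq0$ as soon as $|s|$ or $|t|$ is large. So $\mathcal Z$ is locally the zero set of the holomorphic function $\prod Q(s,t)$, where $s$ and $t$ run over the zeros in a fixed large disc. As $\C\setminus(\mathcal L\cup\{-\alpha\})$ is connected, it suffices to find one point of this set outside $\mathcal Z$. Let $z$ be large and real. The $k_i$ then lie in the right half plane and are permuted by conjugation, so $|p(\rho)|<|p(-\rho)|$ for $\real\rho>0$. Hence all zeros of $\chi_{a,\epsilon}[p]$ lie in $(-\infty,0]$. For $s,t\leq0$, the difference $Q(s,t)-\lambda$ tends to zero uniformly as $z\to\infty$. This proves the claim.

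Now fix $z\ne-\alpha$. The operator $T_k^b$ is unitarily equivalent to $bT^1_{kb}$. So $E_{\epsilon\delta}(z)$ extends to an entire function of $b$ that equals $1$ at $b=0$. Thus $z$ is an eigenvalue for at most countably many $b$, and (a) follows.

(b) Let $a=b$, with $N\geq2$ arbitrary for the moment. We repeat the proof of Theorem~\ref{t:rank} within $Y^+_{\epsilon\epsilon}$. This is possible because $H_xq=H_yq$ is symmetric when $q$ is. With $h_a=h_b$, the polynomial $g$ is symmetric. If $\gamma=0$, then $(s-t)^2$ divides $g$, so $n_a\ge3$ and $\omega(h_a)\ge4$. For $N=2$ this contradicts Lemma~\ref{l:interval}(b). If $\gamma\ne0$, then (II) holds, which is also impossible for $N=2$.

(c) Suppose that (I) holds in $Y_{01}$ or $Y_{10}$. Then there are non-zero $h\in U_\mu^{a,0}$ and $\tilde h\in U_\mu^{a,1}$ that vanish at $a$ to order at least two. If both orders were exactly two, then $h',\tilde h''\in U_\mu^{a,1}$ would have independent Cauchy data at $a$, against Lemma~\ref{l:interval}(d). So one of the orders is at least three. Combine this with the proof of (b). An eigenvector of finite rank in $Y_{01}$, $Y_{10}$ or $Y^+_{\epsilon\epsilon}$, with $z\notin\mathcal L$, forces $\Pi=\Pi_\mu$ to satisfy
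\begin{equation}\label{exceptional}
\Pi\mid\chi_{a,\epsilon}[p]\,\chi_{a,\delta}[p]\qquad\text{or}\qquad\Pi\mid\chi_{a,\epsilon}[pf]\ \text{ with }f\ne0,\ \deg f\le N-2,
\end{equation}
for some parities $\epsilon$ and $\delta$.

These conditions do not involve $\hat c$. Let $\Pi$ range over all monic polynomials of degree $N+1$. The first condition defines an analytic set of pairs $(z,\Pi)$, and the second an analytic set of triples $(z,[f],\Pi)$ with $[f]\in\mathbb P^{N-2}$. A non-zero entire function has only countably many monic polynomial divisors. So these sets have countable fibres over $z$ and over $(z,[f])$ respectively, and their dimension is at most $N-1$. By \eqref{residue}, $\hat c$ is a holomorphic function of $(z,\Pi)$. The vectors $\hat c$ for which \eqref{exceptional} occurs thus lie in countably many complex submanifolds of $\C^N$ of dimension at most $N-1$; see \cite[\S3.8]{Chirka}. Each of these meets $\R^N$ in a null set.

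Finally, for each $z\in\mathcal L\setminus\{-\alpha\}$, the determinant $E_{\epsilon\delta}(z)$ is entire in $\hat c$ and equals $1$ at $\hat c=0$. So $z$ is an eigenvalue only for a null set of $\hat c$. The converse direction in (c) is Theorem~\ref{t:square}.
\end{proof}

\section{Distribution of the eigenvalues}\label{s:count}
For a class $\mathcal Y$, let $n_{\mathcal Y}(t)$ be the number of eigenvalues with $t<|z+\alpha|\le1$, counted with algebraic multiplicity. Put $w_{\mathcal Y}=1/4$ for $\mathcal Y=Y_{\epsilon\delta}$ and $w_{\mathcal Y}=1/8$ for $\mathcal Y=Y^\pm_{\epsilon\epsilon}$. Define the real number
\[
\kappa=4S'(0)e^{\alpha\tau_0}\sum_{i=1}^N\hat c_i(\xi_i-\alpha)^2.
\]
The following theorem is in the tradition of Keldysh's results on operator pencils \cite{Markus}. Its logarithmic factor is typical of tensor products \cite{KNN}. We give a direct proof.

\begin{thm}\label{t:count}
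For every $N\geq1$ and every class $\mathcal Y$,
\[
n_{\mathcal Y}(t)=\Bigl(w_{\mathcal Y}\,\frac{2ab}{\pi^2}\sqrt{|\kappa|}+o(1)\Bigr)\,t^{-1/2}\log\frac1t,\qquad t\to0.
\]
The same formula holds if only the real eigenvalues are counted.
\end{thm}
\begin{proof}
All operators act on the closure of $\mathcal Y$ in $L^2$. Let $W(t)=t^{-1/2}\log(1/t)$, and let $c$ be the constant in the statement. Let $\nu(t,F)$ be the number of singular values of $F$ that exceed $t$. For real $z$, the operator $K(z)$ has a real symmetric kernel and is self-adjoint. Write $K(z)=K_0+\lambda K_1(\lambda)$ with $K_0=K(-\alpha)$. By \eqref{factor}, the singular values of $K_1(\lambda)$ satisfy
\begin{equation}\label{schatten}
\sup_{|\lambda|\le1}\sum_js_j(K_1(\lambda))^{3/4}<\infty.
\end{equation}

\emph{The operator $K_0$.} Let $G^a=(1-\partial^2)^{-1}$ on $[-a,a]$, with Neumann conditions. Its eigenvalues are $(1+(\pi m/2a)^2)^{-1}$, $m\ge0$, and the $m$th eigenfunction has the parity of $m$. Counting lattice points under a hyperbola gives
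\[
\nu(t,\kappa\,G^a\otimes G^b)=cW(t)+O(t^{-1/2}).
\]
By \eqref{Tode}, $T_k^a-2kG^a$ maps $L^2$ boundedly into $H^4$, so its singular values are $O(m^{-4})$. Hence $K_0-\kappa\,G^a\otimes G^b$ is a finite sum of tensor products with singular values $O(m^{-4}n^{-2})$ or $O(m^{-2}n^{-4})$. Each of these has $\nu(t,\cdot)=O(t^{-1/2})$. Ky Fan's inequality $\nu(t+t',F+F')\le\nu(t,F)+\nu(t',F')$ now yields
\begin{equation}\label{K0}
\nu(t,K_0)=(c+o(1))W(t).
\end{equation}

\emph{Lower bound.} For real $\lambda$, let $\theta_j(\lambda)$ be the $j$th largest positive eigenvalue of $K(\lambda-\alpha)$, or zero if there is none. It is continuous in $\lambda$, and $\theta_j(1)<1$ for all but finitely many $j$. If $\theta_j(t)>t$ and $\theta_j(1)<1$, then $\theta_j(\lambda)=\lambda$ for some $\lambda\in(t,1)$, and $\lambda-\alpha$ is an eigenvalue of $A$. Different indices with the same $\lambda$ give independent eigenvectors. The negative eigenvalues of $K$ and the interval $(-1,-t)$ are treated in the same way.

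For fixed $\eta>0$, the number $\nu(\eta t,tK_1(\pm t))$ is bounded by \eqref{schatten}. By Weyl's inequalities, $A$ therefore has at least $\nu((1+\eta)t,K_0)-O(1)$ real eigenvalues with $t<|\lambda|<1$. Letting $\eta\to0$, we see that their number is at least $(c-o(1))W(t)$.

\emph{Upper bound.} For non-real $\lambda=te^{i\vartheta}$ we have
\[
E_{\mathcal Y}(z)=\det(I-K_0/\lambda)\,\det\bigl(I-\lambda(\lambda-K_0)^{-1}K_1(\lambda)\bigr),
\]
and $\|\lambda(\lambda-K_0)^{-1}\|\le|\sin\vartheta|^{-1}$. Recall that $|\det(I-F)|\le\prod_j(1+s_j(F))$ and $\log(1+u)\le2u^{3/4}$. By \eqref{schatten}, the logarithm of the modulus of the second factor is at most $C|\sin\vartheta|^{-3/4}$, which is integrable in $\vartheta$. We apply Jensen's formula on the annulus $t\le|\lambda|\le1$ to $E_{\mathcal Y}$ and to the first factor. With Lemma~\ref{l:mult} and \eqref{K0}, this gives
\[
\int_t^1n_{\mathcal Y}(u)\frac{du}u\le\int_t^1\nu(u,K_0)\frac{du}u+O\Bigl(\log\frac1t\Bigr)=c\int_t^1W(u)\frac{du}u+o(W(t)).
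\]
Let $0<\eta<1$. Use this inequality at $\eta t$, and subtract the integral over $[t,1]$, which the lower bound controls. Since $n_{\mathcal Y}$ and $W$ are non-increasing,
\[
n_{\mathcal Y}(t)\log\frac1\eta\le\int_{\eta t}^tn_{\mathcal Y}(u)\frac{du}u\le c\,W(\eta t)\log\frac1\eta+o(W(t)).
\]
Hence $\limsup_{t\to0}n_{\mathcal Y}(t)/W(t)\le c\,\eta^{-1/2}$. Now let $\eta\to1$.
\end{proof}

\section{An example with two exponentials}\label{s:example}
Let $N=2$ and $a=b$, the case left open in \cite{SPDG}, and let $z\notin\mathcal L$. Suppose that the cubic $\Pi_\mu$ has distinct non-zero roots $\rho_0^2,\rho_1^2,\rho_2^2$. With $f(\rho)=\rho-k_0$, condition \eqref{bethe} reads
\begin{equation}\label{N2}
e^{a\rho_j}\prod_{i=0}^2(k_i+\rho_j)+(-1)^\epsilon e^{-a\rho_j}\prod_{i=0}^2(k_i-\rho_j)=0,\qquad j=0,1,2.
\end{equation}
A constant $f$ corresponds to omitting the factors with $i=0$. These are three equations for $z$, $\mu$ and $k_0$.

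The eigenvectors constructed at the end of \cite[Section 3]{SPDG} have an antisymmetric coefficient matrix, so they lie in $Y^-_{00}$ or $Y^-_{11}$. By Theorem~\ref{t:square}, equations \eqref{N2} and their confluent forms in \eqref{bethe} miss no eigenvalue outside $\mathcal L$ in these two classes. If $\kappa\ne0$, Theorem~\ref{t:count} shows that the two classes contain asymptotically one quarter of the eigenvalues near $-\alpha$, counted with multiplicity. Another quarter lies in $Y^+_{00}\oplus Y^+_{11}$, where no eigenvector with $z\notin\mathcal L$ has finite rank. The remaining half lies in $Y_{01}\oplus Y_{10}$, where the same is true for almost every $\hat c$. All of these eigenvalues are given by Theorem~\ref{t:main}.

The missing eigenvalues matter for stability. Suppose that $S'(0)J>0$. For real $z$, the spectral radius $\theta(z)$ of $K(z)$ is a simple eigenvalue with a positive eigenfunction, by Jentzsch's theorem. It is continuous and decreasing in $z$, so there is a unique $z_0>-\alpha$ with $\theta(z_0)=z_0+\alpha$. If $\real z>z_0$, then the spectral radius of $K(z)$ is at most $\theta(\real z)<|z+\alpha|$. Thus $z_0$ is a rightmost eigenvalue of $A$. Its eigenvector is unique up to a factor and positive, so it lies in $Y^+_{00}$. In particular, $z_0$ does not arise from \eqref{N2}.

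\section{Conclusions}
For any number of exponentials and any rectangle, the spectrum of the linearized neural field equation consists of $-\alpha$ and the zeros of four characteristic functions. These functions are factorially fast limits of elementary determinants, and the same reduction gives the eigenvectors and the resolvent.

A description by finitely many equations and separated eigenvectors exists for $N=1$, and for every $N$ in the two antisymmetric classes on a square. For $N\ge2$, separated eigenvectors occur elsewhere only at exceptional parameter values. We have not ruled out closed forms of a different kind for the remaining eigenvalues. On the square, we also do not know whether the exceptional coefficients in Theorem~\ref{t:none}(c) can be confined to a smaller set than the one given by \eqref{exceptional} and the resonances in $\mathcal L$.

\end{document}
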